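# Online Ramsey numbers: Odd cycles in many colors

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $q$-color online Ramsey game, Builder presents edges one at a time and Painter gives each edge one of $q$ colors. We prove that the number of rounds needed to force a monochromatic long odd cycle $C_n$ is $\Theta(q2^qn)$, with absolute implied constants. The same order holds when one color has target $C_n$ and the others have a fixed odd cycle $C_k$ as their target, provided $k\ge k_0(q)$. Earlier bounds did not determine the base of the exponential. Builder can win with $O(2^qn)$ vertices and maximum degree $O(q)$, and both bounds are optimal up to constants.

## 1 Introduction

A graph is Ramsey for $(H_1,\dots,H_q)$ if every $q$-coloring of its edges contains, for some $i$, a copy of $H_i$ in color $i$. The least order of such a graph is the Ramsey number $r(H_1,\dots,H_q)$. The least number of edges is the size-Ramsey number $\hat r(H_1,\dots,H_q)$ of Erdős, Faudree, Rousseau and Schelp [10].

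In the online version, due to Beck [4] and to Kurek and Ruciński [15], Builder draws the graph edge by edge and Painter colors each edge immediately. The online Ramsey number $\tilde r(H_1,\dots,H_q)$ is the least number of rounds in which Builder can guarantee some $H_i$ in color $i$. When all targets equal $H$, we write $r_q(H)$, $\hat r_q(H)$ and $\tilde r_q(H)$. Clearly $r/2\le\tilde r\le\hat r$. A central question of the subject is where $\tilde r$ lies in this range; see Conlon [9].

We answer it, up to an absolute constant factor, for long odd cycles. Jenssen and Skokan [13] proved that $r_q(C_n)=2^{q-1}(n-1)+1$ for odd $n\ge n_0(q)$, confirming a conjecture of Bondy and Erdős [7] for large $n$. Haxell, Kohayakawa and Łuczak [11] showed that $\hat r_q(C_n)$ is linear in $n$. For odd $n$, Javadi and Miralaei [12] placed it between $2^{q-1}n$ and $e^{O(q^2)}n$, and Bradač, Draganić and Sudakov [8] improved the upper bound to $e^{O(q)}n$. Wang and Wang [20] determined its order for even $n$.

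Online results on cycles mostly concern two colors. Blažej, Dvořák and Valla [5] proved that $\tilde r_2(C_n)\le72n-3$. Our starting point is the work of Adamski, Bednarska-Bzdęga and Blažej [2], who showed that $\tilde r(C_k,C_n)$ is $2n+O(k)$ for even $k$ and at most $3n+o(n)$ for fixed odd $k$. The lower bound of Adamski and Bednarska-Bzdęga [1] shows that odd cycles are strictly more expensive. Zhi and Zhang [21] studied a three-color case with two targets equal to $P_3$. For many colors, the only bounds we know of are those inherited from $r$ and $\hat r$, namely $\Omega(2^qn)$ and $e^{O(q)}n$.

Our main results are the following, where $c,C>0$ are absolute constants.

**Theorem 1.** *For $q\ge2$ and odd $n\ge n_0(q)$,*
$$c\,q2^qn\le\tilde r_q(C_n)\le C\,q2^qn.$$
*Moreover, Builder can win using at most $C2^qn$ vertices and maximum degree at most $Cq$.*

**Theorem 2.** *For $q\ge2$, odd $k\ge k_0(q)$ and every $n\ge n_0(q,k)$,*
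$$c\,q2^qn\le\tilde r(\underbrace{C_k,\dots,C_k}_{q-1},C_n)\le C\,q2^qn.$$

Both lower bounds follow from one strategy for Painter.

**Theorem 3.** *Let $q\ge2$ and $n\ge n_0(q)$. For $\lfloor 2^{-12}q2^qn\rfloor$ rounds, Painter can keep each of the first $q-1$ color classes bipartite and keep every component of color $q$ below $n$ vertices.*

Thus $\tilde r_q(C_n)=\Theta(q\cdot r_q(C_n))$ for long odd cycles. The number of vertices in Theorem 1 is optimal up to a constant because of the value of $r_q(C_n)$. So is the degree, since Painter can color properly as long as all degrees are at most $q/2$.

Theorem 1 also shows that playing online saves an exponential factor. By a theorem of Bollobás and Scott [6], every graph with $e$ edges has a vertex partition into $t$ parts, each spanning at most $e/t^2+O(\sqrt e)$ edges. For $t=2^{q-1}$, the edges between parts split into $q-1$ bipartite graphs. Hence $\hat r_q(C_n)\ge(4^{q-1}-o(1))n$ for odd $n$, and
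$$\tilde r_q(C_n)/\hat r_q(C_n)=O(q2^{-q}).$$

Some condition $k\ge k_0(q)$ is necessary in Theorem 2. For fixed $k$, Steiner [19] constructed colorings of complete graphs, of order superexponential in the number of colors, with no monochromatic odd cycle of length at most $k$. Replacing every vertex by a $K_{n-1}$ in color $q$ gives a superexponential lower bound.

Section 3 provides a tool for finding paths of an exact length. Sections 4 and 5 prove the upper bounds in Theorems 1 and 2. Section 6 proves Theorem 3.

## 2 Preliminaries

We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and $N[S]$ for a vertex set $S$ together with its neighbors. Logarithms are binary, and $x^+=\max(x,0)$. Color $q$ is called *blue*. The *host graph* consists of all edges drawn so far.

A game with a bounded number of rounds or vertices is a finite game of perfect information, so one of the players has a deterministic winning strategy. This gives the following standard fact.

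**Lemma 4.** *If a player has a randomized strategy that wins with positive probability against every deterministic strategy of the opponent, then that player has a winning strategy.*

A *label* is a string over $\{0,1,*\}$. Its *completions* are the binary strings obtained by filling in the stars. Such labels also describe the colorings studied in [13].

A set $F\subseteq\{0,1\}^d$ *shatters* $S\subseteq[d]$ if its projection to $S$ is all of $\{0,1\}^S$. We need Pajor's form of the Sauer–Shelah lemma.

**Lemma 5** ([18]). *Every $F\subseteq\{0,1\}^d$ shatters at least $|F|$ subsets of $[d]$.*

## 3 Paths of prescribed length

Throughout, $m$ is a multiple of $80$.

**Definition 6.** A graph $G$ is *dense* if $e(G)>500v(G)$. It is *$m$-locally sparse* if every set $U$ of at most $m$ vertices spans at most $3|U|$ edges.

A bipartite graph is *$m$-flexible* if it has more than $m$ vertices and any two distinct vertices are joined by a path of length $\ell$ for every integer $\ell\in[\log^3m,\,m/40]$ of the parity dictated by the bipartition.

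This section proves the following statement.

**Theorem 7.** *Let $\kappa\ge1$ and $m\ge m_0(\kappa)$. Every dense $m$-locally sparse graph $G$ on at most $\kappa m$ vertices has an $m$-flexible subgraph.*

Local sparsity is a familiar source of long cycles [8, 14]. We combine it with Mader's argument for highly connected subgraphs [17] and with the length-adjusting cycles of Liu and Montgomery [16].

Fix $G$ as in the theorem and put $t=m/40$. In a subgraph of minimum degree at least $\delta$, the set $N[S]$ spans at least $\delta|S|/2$ edges. Therefore
$$|N[S]|\ge\min(m,\ \delta|S|/6).\tag{1}$$
A *bush* at $x$ is a set of $t$ vertices, containing $x$, in which every vertex is joined to $x$ within the set by a path of length at most $\log m$.

**Lemma 8.** *$G$ has a bipartite subgraph $X$, with more than $m$ vertices and minimum degree above $240$, that has the following property. If $|W|\le10t$ and $x,y$ have bushes in $X-W$, then $X-W$ contains an $x$–$y$ path of length at most $2\log m+4\kappa+1$.*

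*Proof.* Take a spanning bipartite subgraph with more than $250v(G)$ edges. By local sparsity it has more than $m$ vertices. Let $X$ be a smallest induced subgraph of it such that
$$v(X)\ge m\qquad\text{and}\qquad e(X)>240(v(X)-m/2).$$
Local sparsity excludes $v(X)=m$, so minimality gives minimum degree above $240$.

Suppose that at most $m/2$ vertices separate two sets of size at least $m$. Then $X$ is a union of two proper induced subgraphs, each of order at least $m$, sharing at most $m/2$ vertices. Minimality gives $e(X)\le240(v(X)+m/2-m)$, a contradiction. By Menger's theorem, any two sets of size at least $m$ are therefore joined by more than $m/2$ disjoint paths.

Let $A,B$ be the given bushes. By (1), both $N[A]$ and $N[B]$ have size at least $m$. At least $m/4$ of the disjoint paths between them avoid $W$, and one of these has at most $4\kappa$ vertices. Extend it through the bushes to $x$ and $y$, and take a path in the resulting walk. ∎

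**Lemma 9.**

1. *In a subgraph of $G$ of minimum degree at least $24$, any two distinct vertices have disjoint bushes.*
2. *If $|W|\le4t$, then $X-W$ contains a cycle $Z$ of length $2z\le2\log(\kappa m)+2$, vertices $a,b$ dividing $Z$ into arcs of lengths $z-1$ and $z+1$, and disjoint bushes at $a$ and $b$ that contain no other vertex of $Z$.*

*Proof.* For the first part, start with two singletons. If the two disjoint sets have size $j<t$, their closed neighborhoods have size at least $4j$ by (1). So we can add $\min(j,t-j)$ neighbors to each while keeping them disjoint. At most $\log m$ such steps are needed.

For the second part, repeatedly delete vertices of degree below $30$ from $X-W$. If $4t$ vertices were deleted, then together with $W$ they would span more than $210\cdot4t$ edges on at most $8t$ vertices, contradicting local sparsity. So we reach a nonempty graph $Y$ of minimum degree at least $30$.

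A shortest cycle $Z$ of $Y$ satisfies the length bound. It is induced, and every other vertex of $Y$ has at most two neighbors on it. Choose $a,b$ as required and apply the first part in $Y-(V(Z)\setminus\{a,b\})$. ∎

*Proof of Theorem 7.* Fix distinct $x,y\in V(X)$ and an admissible length $\ell$, and put $\rho=4\log m$. After $j$ steps we will have:

- a subgraph $J$ with a vertex $x'$, containing $x$–$x'$ paths of lengths $\lambda,\lambda-2,\dots,\lambda-2j$, where $v(J)\le2\lambda+1$;
- disjoint bushes $A$ at $x'$ and $B$ at $y$, with $(A\cup B)\cap V(J)=\{x'\}$.

Start with $J=\{x\}$ and $\lambda=0$, using Lemma 9(1).

While $\lambda<\ell$, apply Lemma 9(2) with $W=V(J)\cup A\cup B$. We obtain $Z$ and bushes $A'$ at $a$ and $B'$ at $b$. By Lemma 8, applied to $A$ and $A'$, there is a short $x'$–$a$ path that avoids all other vertices of $J\cup Z\cup B\cup B'$. Add this path and $Z$ to $J$, and replace $x',A$ by $b,B'$. The two conditions are preserved, and $\lambda$ grows by a positive amount that is at most $\rho$.

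Once $\lambda\ge\ell$, use Lemma 8 to join $x'$ to $y$ avoiding $J-x'$. This gives $x$–$y$ paths of lengths $\lambda',\lambda'-2,\dots,\lambda'-2j$, where $\ell\le\lambda'<\ell+2\rho$. Since $j\ge\ell/\rho\ge\rho$ and $\lambda'\equiv\ell\pmod2$, one of them has length $\ell$. ∎

## 4 Long odd cycle in every color

We prove a statement that serves both upper bounds.

**Theorem 10.** *There is an absolute constant $K$ with the following property. Let $q\ge2$, $m\ge m_0(q)$ and $N=K2^qm$, and let $k$ be odd with $\log^4m\le k\le m/40$. Playing on $N$ vertices with maximum degree at most $Kq$, Builder can achieve whichever of these goals he chooses:*

*(a) a monochromatic $C_k$;*

*(b) a $C_k$ in one of the first $q-1$ colors, or disjoint blue cycles of length $m/40$ covering at least $N/100$ vertices.*

Builder records in a label the side on which a vertex lies in each color. He then draws random edges between vertices whose labels have a common completion. We will see that, on average, Painter must reveal a new coordinate every $O(1)$ rounds. Once most coordinates are known, an odd cycle appears, and Theorem 7 corrects its length.

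First we show that the random edges form a locally sparse graph, even though Painter influences where they are drawn. A union bound over all vertex sets would lose a factor $2^q$ per vertex. We avoid this loss by describing each set from a few roots.

**Lemma 11.** *Fix $\kappa\ge1$ and integers $\Delta\ge21$ and $g$ with $(e\kappa g)^{1/g}\le2$. Build a graph $G$ on $\kappa m$ vertices, starting with no edges. In each step a graph $A$ is chosen, depending on the past, such that*

- *$A$ has minimum degree at least $\Delta^2m$;*
- *the vertices of $A$ have degree less than $\Delta$ in $G$;*
- *the edges of $A$ join vertices at distance more than $g$ in $G$.*

*A uniformly random edge of $A$ is then added to $G$. With probability tending to $1$ as $m\to\infty$, the graph $G$ is $m$-locally sparse at all times.*

*Proof.* Suppose local sparsity fails. Then some set $U$ of $u\le m$ vertices induces a connected graph with more than $3u$ edges.

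Scan these edges chronologically and build a forest $F$ on $U$. Call a component of $F$ *big* if it has at least $g$ vertices. Put an edge in $F$ if it joins two different components that are not both big. When two components that are not big merge into a big one, choose a root in it. Every big component then has exactly one root, so there are at most $u/g$ roots.

An edge with both ends in one component can occur only if that component is big, because its ends were at distance more than $g$. Consequently, each of the more than $2u$ edges outside $F$ has both ends joined to roots by earlier edges of $F$. Since $G[U]$ is connected, all final components of $F$ are big.

Number the edges of $G$ at each vertex chronologically, by elements of $[\Delta]$. The *code* of $F$ consists of its set of roots and, for each of its vertices in breadth-first order, the numbers of the edges leading to its children. The second part is a subset of $[u]\times[\Delta]$ of size at most $u$. So the number of codes is at most
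$$\left(\frac{e\kappa mg}{u}\right)^{u/g}(e\Delta)^u\le\left(\frac{2e\Delta m}{u}\right)^u.$$

Now fix a code. At time $\tau$, let $U_\tau$ be the set of vertices reached from the roots by following the code along edges that are already present. This set is determined by the past, grows with time, and has at most $u$ elements.

At most $\Delta u$ steps add an edge that touches the current set $U_\tau$. If $A$ has $a$ vertices in $U_\tau$, then at least $a\Delta^2m/2$ of its edges touch $U_\tau$, and at most $au/2$ lie inside it. Given the past, and given that the new edge touches $U_\tau$, it therefore lies inside $U_\tau$ with probability at most $u/(\Delta^2m)$. The probability that this happens at least $2u$ times is at most
$$\binom{\Delta u}{2u}\left(\frac{u}{\Delta^2m}\right)^{2u}\le\left(\frac{eu}{2\Delta m}\right)^{2u}.$$
It does happen for the code of $F$. Hence the failure probability is at most
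$$\sum_{u=1}^m\left(\frac{e^3u}{2\Delta m}\right)^u\le\sum_{u=1}^m\left(\frac u{2m}\right)^u=o(1).\qquad∎$$

### 4.1 Builder's strategy

Put $p=q$ for goal (a) and $p=q-1$ for goal (b). Every vertex has a label in $\{0,1,*\}^p$, initially all stars. Its *rank* is one plus its number of stars. A vertex is *$i$-blank* if coordinate $i$ is a star, and *$i$-labeled* otherwise. An $i$-blank vertex is *$i$-waiting* if an edge of color $i$ joins it to an $i$-labeled vertex.

For each color $i\le p$, Builder maintains the following objects, all in color $i$.

- *Seeds* are disjoint $m$-flexible graphs.
- The $i$-labeled vertices are partitioned into rooted *trees*, whose roots are exactly the vertices of the seeds.
- A *link* is a path between two roots, formed by an edge between their trees and the two tree paths to the roots. Every vertex that belongs, now or later, to a tree used by a link is *frozen*.
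- The seeds are partitioned into *groups*. Within a group, the links form a tree whose nodes are the seeds.

Every edge of a seed, a tree or a stored link joins vertices with opposite values in coordinate $i$.

**Parameters.** The game has stages indexed by $s$. The index starts at the least power of two that is at least $q+1$ and is halved until it reaches $1$. Thus $s\le2q$. Put
$$w_s=\min\big(s,\sqrt{2q/s}\,\big),\qquad\Delta_s=\lceil10^6sw_s\rceil.$$
Summing geometric series gives
$$\sum_s\frac1{w_s}<6,\qquad\sum_s\Delta_s\le8\cdot10^6q.\tag{2}$$
Since $w_s\le s$, there is an absolute integer $K\ge8\cdot10^6$ such that
$$\frac{K2^{s/2}}{200w_s}\ge2\Delta_s^2\quad\text{for all }q\text{ and }s.\tag{3}$$
Let $h=K2^q+200q^2$, and choose $g=g(q)\ge2h$ with $(eK2^qg)^{1/g}\le2$.

**Stage $s$.** Some vertices will be *discarded*. They receive no further edges but stay in the structures above. At the start of stage $s$, all undiscarded vertices have rank at most $s$.

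The *stage graph* consists of the edges drawn in the current stage. A vertex is *active* if

- it has rank greater than $s/2$;
- it has degree less than $\Delta_s$ in the stage graph;
- it is not discarded, frozen, or waiting in any color.

While at least $N/(100w_s)$ vertices are active, Builder plays as follows. Each active label has at least $2^{s/2-1}$ completions. By (3), some binary string is a completion of the labels of at least $2\Delta_s^2m$ active vertices. Among those vertices, Builder draws a uniformly random pair at distance more than $g$ in the host graph.

By (2), the host graph has maximum degree at most $Kq$. The distance condition thus excludes only $O_q(1)$ partners of each vertex, and Lemma 11 applies to the stage graph. If that graph ever fails to be $m$-locally sparse, Builder resigns. This happens with probability $o(1)$.

When fewer than $N/(100w_s)$ vertices are active, Builder discards all vertices of rank greater than $s/2$ and ends the stage.

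**Updates.** Suppose Painter gives the new edge $uv$ color $i$. Builder applies the following rules.

**(U1)** Suppose $i\le p$ and both $u$ and $v$ are $i$-labeled. They have the same value in coordinate $i$. We check below that their trees differ, so $uv$ defines a link.

If the ends of the link lie in the same group, Builder stops and we call the link *closing*. Otherwise he flips coordinate $i$ on all seeds and trees of one of the two groups, stores the link, and merges the groups.

**(U2)** Suppose $i\le p$. Builder labels a *batch* of vertices, and repeats this as long as one of the following holds:

- the stage graph has a dense subgraph of color $i$ on $i$-blank vertices;
- at least $N/(200q^2)$ vertices are $i$-waiting.

If the first condition holds, he takes an $m$-flexible subgraph of the dense graph, using Theorem 7. It becomes a new seed, forming its own group, and is labeled by its bipartition. In either case, the batch also contains every other vertex that was $i$-waiting just before the batch. Each such vertex takes a previously $i$-labeled neighbor in color $i$ as its parent, and receives the opposite value.

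**(U3)** Suppose $i>p$, so the edge is blue and the goal is (b). While the stage graph has a dense blue subgraph on undiscarded vertices, Builder finds a blue cycle of length $m/40$ in it. Such a cycle exists by Theorem 7, applied to the ends of an edge of a flexible subgraph. He saves the cycle and discards its vertices. He stops when the saved cycles cover at least $N/100$ vertices.

In each color there are at most $N/m$ seeds, and every batch without a seed labels at least $N/(200q^2)$ vertices. So each color has at most $h$ batches, and every tree has depth at most $h$. As $g\ge2h$, the vertices $u,v$ in (U1) do lie in different trees. Each color has fewer than $N/m$ stored links, so only $O_q(1)$ vertices are ever frozen.

### 4.2 Analysis of the strategy

**Lemma 12.** *A closing link of color $i$ yields a $C_k$ of color $i$.*

*Proof.* Because of freezing, different links of color $i$ use different trees. They are therefore vertex-disjoint, and their inner vertices lie outside the seeds of color $i$.

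The closing link and the stored links of its group give a cyclic sequence of $j$ distinct seeds and $j$ links, where $1\le j\le N/m$. Each of these seeds contains two distinct ends of the links in the sequence. Joining the two ends by a path inside each seed produces a cycle. Every edge of this cycle except $uv$ changes coordinate $i$, so its length is odd.

In all seeds but one, choose a path of length at most $\log^3m+2$. These paths and the links have total length $O_q(\log^3m)\le k-\log^3m$. The length needed in the last seed thus lies in $[\log^3m,m/40]$. It has the correct parity because $k$ is odd. ∎

Let $z_s$ be the number of vertices in the blue cycles saved during stage $s$. For goal (a), put $z_s=0$.

**Lemma 13.** *A completed stage $s$ has at most $2000sN+\Delta_sz_s$ rounds.*

*Proof.* Fix $i\le p$. Let $B_i$ be the set of undiscarded $i$-blank vertices at the start of the stage, so that $\sum_i|B_i|\le(s-1)N$. Classify the stage's edges of color $i$ by the status of their ends when they are drawn.

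There are at most $N/m$ edges with two labeled ends. There are at most $|B_i|$ edges with exactly one labeled end, since the other end starts waiting and is inactive until it is labeled.

Consider the edges with two blank ends. Let $L_1,\dots,L_r$ be the intersections of $B_i$ with the successive batches of color $i$ in this stage. Let $L_{r+1}$ be the rest of $B_i$, and put $L_{r+2}=\emptyset$.

Suppose the earlier end of such an edge lies in $L_j$. Its other end is in $L_j$, or is waiting once $L_j$ has been labeled. Hence the edge lies inside $L_j\cup L_{j+1}$. Just before $L_j$ is labeled, or at the end of the stage if $j=r+1$, all these edges are present and all vertices of $L_j\cup L_{j+1}$ are blank.

By (U2), the stage graph had no dense subgraph of color $i$ on blank vertices before the most recent round. So the number of these edges is at most $501(|L_j|+|L_{j+1}|)$. Summing over $j$ gives at most $1002|B_i|$.

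The colors $i\le p$ therefore account for at most $1003(s-1)N+qN/m$ rounds. For goal (b), at most $\Delta_sz_s$ blue edges of the stage touch saved cycles, and by (U3) there are at most $500N$ other blue edges. ∎

*Proof of Theorem 10.* If Builder stops in (U1) or (U3), he has achieved his goal, using Lemma 12 in the first case. Suppose that he neither stops nor resigns. Then he completes all stages, and $\sum_sz_s<N/100$.

We count the vertices discarded in stage $s$. Exactly $z_s$ are discarded by (U3). At the end of the stage, each of the following three kinds has at most $N/(100w_s)$ members: active vertices, waiting vertices and frozen vertices. Every other newly discarded vertex has degree $\Delta_s$ in the stage graph. By Lemma 13, there are at most
$$\frac{4000sN}{\Delta_s}+2z_s\le\frac N{100w_s}+2z_s$$
such vertices. By (2), the total number discarded is at most
$$\sum_s\left(\frac{4N}{100w_s}+3z_s\right)<\frac{27N}{100}.$$
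But every rank is at least $1$, so all vertices are discarded by the end of stage $1$. This is a contradiction.

Thus Builder wins with probability $1-o(1)$ against every deterministic Painter, and Lemma 4 completes the proof. ∎

*Proof of Theorem 1.* Apply Theorem 10(a) with $k=n$ and $m=80n$. Builder uses $80K2^qn$ vertices and maximum degree at most $Kq$, hence at most $40K^2q2^qn$ rounds. The lower bound follows from Theorem 3. ∎

## 5 Short odd cycles vs long cycle

Theorem 10(b) produces blue cycles at a cost of $O(q)$ rounds per covered vertex. We merge them into one cycle that is too long and then, as in [2], shorten it.

**Lemma 14.** *For every $q\ge2$ there is an integer $\gamma$ with the following property. Let $k>2^q$ be odd, $r=2^{q-1}+1$ and $t=\gamma k$. Color the complete $r$-partite graph with parts $V_1,\dots,V_r$ of size $t$ so that none of the first $q-1$ colors contains $C_k$. Then some two parts are joined by two disjoint blue edges.*

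*Proof.* Otherwise the blue edges between any two parts form a star. A uniformly random transversal of the parts then spans a blue edge with probability at most $r^2/t\le1/2$. A transversal with no blue edge contains a monochromatic odd cycle, because $K_r$ is not a union of $q-1$ bipartite graphs.

After renumbering the parts, we find a color $i<q$ and an odd $\ell\in[3,r]$ such that a random element $(x_1,\dots,x_\ell)$ of $V_1\times\dots\times V_\ell$ forms a cycle of color $i$, in this order, with probability at least some $\varepsilon=\varepsilon(q)>0$.

Fix $x_3,\dots,x_\ell$ for which at least $\varepsilon t^2$ pairs $x_1x_2$ complete such a cycle. These pairs form a bipartite graph. If $\gamma$ is large, it has a subgraph of minimum degree at least $\varepsilon t/2\ge k$, and hence a path of the odd length $k-\ell+1$. Closing this path through $x_3,\dots,x_\ell$ gives a $C_k$ of color $i$, a contradiction. ∎

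*Proof of Theorem 2.* The lower bound follows from Theorem 3. For the upper bound, assume Painter never creates $C_k$ in the first $q-1$ colors. Builder skips any required edge that has already been drawn.

**Stage I.** Put $m=80k^3$. Builder applies Theorem 10(b) repeatedly, on fresh sets of $N$ vertices, until disjoint blue cycles of length $2k^3$ cover at least $2^{q+1}n$ vertices. For $n\ge N$, they cover at most $2^{q+2}n$ vertices. Each application takes at most $KqN/2$ rounds and covers at least $N/100$ vertices, so this stage takes $O(q2^qn)$ rounds.

**Stage II.** Take $r$ and $t$ from Lemma 14. While at least $r$ cycles remain, Builder chooses $t$ consecutive vertices on each of $r$ cycles and draws all edges between these segments. The two blue edges given by the lemma merge two cycles, with a loss of at most $2t$ vertices.

There are $O_q(n/k^3)$ merges, each taking $O_q(k^2)$ rounds. For $k\ge k_0(q)$, the stage takes at most $n$ rounds and loses at most $n$ vertices. At most $2^{q-1}$ cycles remain, so one of them has length between $3n$ and $2^{q+2}n$.

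**Stage III.** Write $R(a)=r(C_k,\dots,C_k,K_a)$ and $b=R(3)$. Builder draws all edges among $R(b+2)$ consecutive vertices of the long cycle and obtains a blue $K_{b+2}$. He reroutes this segment so that the clique vertices are consecutive on the cycle. This loses $O_{q,k}(1)$ vertices.

Away from the clique, he can choose $b$ vertices spaced at distance $z$ along the cycle and draw all edges between them. They contain a blue triangle. The edge between its two extreme vertices shortens the cycle by at least $z$ and at most $bz$.

Builder repeats this while the length is at least $n+bz$, first with $z=\lceil\sqrt n\rceil$ and then with $z=1$. After $O_{q,k}(\sqrt n)$ rounds the length lies in $[n,n+b)$. Skipping the appropriate number of inner vertices of the clique gives a blue $C_n$. ∎

## 6 Odd cycles vs large component

Painter assigns binary strings of length $d=q-1$ to the vertices. An edge receives a color in which the strings of its ends differ, or blue if they are equal. She must keep every string from being assigned to $n$ vertices.

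She commits to a vertex only after it has been involved in $\Omega(d)$ random choices. Until then she fixes randomly chosen coordinates, whose values Builder may be able to dictate. Lemma 5 shows that, whatever these values are, the vertex is unlikely to be confined to a small set of strings.

### 6.1 Painter's strategy

If $q\le8$, Theorem 3 concerns at most $n/2$ rounds, and Painter colors everything blue. So assume $d\ge8$, and put
$$b=\lfloor d/8\rfloor,\qquad T=\lfloor b2^dn/50\rfloor.$$
Since $b\ge q/16$, it suffices to survive $T$ rounds.

Every vertex has a label in $\{0,1,*\}^d$, initially all stars. It also has a *record*, an initially empty sequence of elements of $[d]$. A vertex is *light* while its record has length less than $b$, and *heavy* afterwards. The *load* of a binary string is the number of heavy vertices that have it as their label.

Suppose Builder draws $uv$. As long as one of $u,v$ is light and they have opposite values in no coordinate, Painter performs the following *step*.

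1. She draws $i\in[d]$ uniformly at random and appends it to the record of each light end.
2. If every light end has a star in coordinate $i$, she fills in these stars so that $u$ and $v$ have opposite values there.
3. For each end that has just become heavy, in turn, she replaces its label by a completion of least current load.

Afterwards, if $u$ and $v$ have opposite values in some coordinate, she uses that coordinate as the color. Otherwise they are heavy with equal labels, and she uses blue.

The first $d$ colors are bipartite, and the vertices of any nontrivial blue component are heavy and share one label. It remains to bound the loads. Fix a deterministic strategy of Builder. All asymptotics below are for fixed $q$ as $n\to\infty$.

Each step is the last of its round with conditional probability at least $1-2b/d\ge3/4$. Hence, with probability $1-o(1)$, there are at most $3T/2$ steps in $T$ rounds, and
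$$\text{the total length of all records is at most }3T.\tag{4}$$

A heavy vertex is *trapped* in $E\subseteq\{0,1\}^d$ if all completions available to it in item 3 belonged to $E$.

**Lemma 15.** *With probability $1-o(1)$, the following holds for every $E\subseteq\{0,1\}^d$ of density $\mu=|E|/2^d\le1/2$. After $T$ rounds, at most $0.24\,\mu^22^dn+2n^{2/3}$ vertices are trapped in $E$.*

*Proof.* The number of sets $E$ does not depend on $n$, so we may fix one. Let $\mathcal U$ be the family of subsets of $[d]$ that are not shattered by the complement of $E$. This family is closed under taking supersets, and $|\mathcal U|\le\mu2^d$ by Lemma 5.

Before completion, every defined coordinate of a vertex appears in its record. If the set of entries in the record is shattered by the complement of $E$, the vertex has a completion outside $E$. So the set of entries of a trapped vertex belongs to $\mathcal U$.

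Let $R_j$ be the set obtained from $j$ independent uniform draws from $[d]$, and define
$$a_j(S)=\Pr(S\cup R_j\in\mathcal U),\qquad\eta=2\mu^2\le\tfrac12.$$
Let $Y$ be the intersection of two independent uniformly random subsets of $[d]$. If $Y\in\mathcal U$, then both subsets are in $\mathcal U$, so $\Pr(Y\in\mathcal U)\le\mu^2$. The size of $Y$ is binomial with mean $d/4$, and hence is at least $\lfloor d/4\rfloor\ge2b$ with probability at least $1/2$. Given any such size, $Y$ can be coupled to contain $R_{2b}$. Therefore
$$a_j(\emptyset)\le\eta\qquad\text{for all }j\le2b.\tag{5}$$

To a vertex whose record has length $\ell\le b$ and set of entries $S$, assign the potential
$$\Lambda=\sum_{j=0}^{2b-\ell}\big(a_j(S)-\eta\big)^+.$$
By (5), it is initially zero. Suppose a uniformly random $i$ is appended, and abbreviate $a_j=a_j(S)$. The variable $a_j(S\cup\{i\})$ is always at least $a_j$ and has mean $a_{j+1}$. Thus
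$$
\begin{aligned}
\mathbb E\big(a_j(S\cup\{i\})-\eta\big)^+
&\le(a_j-\eta)^++a_{j+1}-a_j\\
&=(a_{j+1}-\eta)^++\min(a_{j+1},\eta)-\min(a_j,\eta).
\end{aligned}
$$
Sum this over $0\le j<2b-\ell$. The last two terms telescope, so the expected new potential is at most $\Lambda+\eta$.

It follows that the sum of all potentials, minus $\eta$ times the total length of all records, is a supermartingale starting at zero. It has at most $bT$ steps, and its increments are $O(b)$. By Azuma's inequality and (4), with probability $1-o(1)$ the final sum of potentials is at most $3\eta T+n^{2/3}$.

A trapped vertex has potential $(b+1)(1-\eta)\ge b/2$. So the number of trapped vertices is at most
$$\frac{12\mu^2T}{b}+2n^{2/3}\le0.24\,\mu^22^dn+2n^{2/3}.\qquad∎$$

We finish with a level-by-level argument of the kind used for greedy load balancing [3].

*Proof of Theorem 3.* Assume (4) and the conclusion of Lemma 15. Let $E_j$ be the set of strings whose load after $T$ rounds exceeds $(1-2^{-j})n$. We show by induction that $|E_j|\le2^{d-j}$ for $1\le j\le d+1$.

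By (4), there are at most $3T/b\le0.06\cdot2^dn$ heavy vertices, which proves the case $j=1$.

Suppose the claim holds for some $j\le d$. Each string in $E_{j+1}$ received at least $2^{-j-1}n-1$ vertices at moments when its load already exceeded $(1-2^{-j})n$. Painter always chooses a completion of least load, so all these vertices are trapped in $E_j$. By Lemma 15,
$$|E_{j+1}|\,(2^{-j-1}n-1)\le0.24\cdot4^{-j}2^dn+2n^{2/3}.$$
For large $n$ this gives $|E_{j+1}|\le2^{d-j-1}$.

In particular $E_{d+1}$ is empty, so every load is less than $n$. Painter therefore survives $T$ rounds with probability $1-o(1)$, and Lemma 4 completes the proof. ∎

## 7 Future work

Our constants are far from optimal, and they do not improve the known estimates for two colors. It would be interesting to know whether a precise constant emerges as the number of colors grows.

**Question 16.** Is there a constant $c_*$ such that $\tilde r_q(C_n)=(c_*+o(1))\,q2^qn$ as $q\to\infty$, for odd $n$ sufficiently large in terms of $q$?

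A second problem is the threshold for $k$ in Theorem 2. The coefficient of $n$ is superexponential in $q$ when $k$ is fixed, and has order $q2^q$ when $k\ge k_0(q)$. How slowly can $k$ grow with $q$ while the second estimate remains true?
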